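\documentclass[12pt,oneside,notitlepage]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ch}{\mathcal{C}}
\newcommand{\Par}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Zt}{\widetilde{Z}}
\newcommand{\step}[2]{\medskip\noindent{\bf STEP #1 (#2):}}

\begin{document}

\title[Donaldson's algorithm on arbitrary polarized varieties]{Asymptotics of Donaldson's algorithm for balanced metrics on arbitrary polarized varieties}
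\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sano and Seyyedali proved that Donaldson's iteration $H_{m+1}=T(H_m)$ converges whenever the polarized manifold $(X,L)$ has a balanced metric. We determine its behaviour with no stability or smoothness assumption. The projective embeddings defined by $H_m$ always converge to a canonical, possibly singular, cycle, the unique minimizer of an entropy on the orbit closure of $X$. In a basis independent of $H_0$, the inner product $H_m$ equals $\diag(q_i^m m^{\beta_i})$ up to a factor $m^{o(1)}$. The entropy converges either exponentially or at the exact order $m^{-2}$. In particular, if $X$ is strictly Chow semistable, the balancing error is of exact order $1/m$.
\end{abstract}
\maketitle
\pagestyle{plain}

\section{Introduction}

A projective variety can be moved to a balanced position exactly when its Chow point is polystable (\cite{Zh}, \cite{Lu}, \cite{PS}). Donaldson (\cite{D}) proposed to find this position by iterating an explicit map $T$. Assuming that a balanced metric exists, Sano (\cite{S}) proved convergence when the automorphism group is discrete modulo scalars. Seyyedali (\cite[Theorem 1.1]{Se}) recently allowed any automorphism group and found the optimal exponential rate, extending work of Ioos and Polterovich (\cite{IP}). The iteration makes sense whether or not a balanced metric exists, and in this paper we describe it in all cases.

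We first fix the setting. Let $X$ be a complex projective variety of dimension $n\geq1$, not necessarily smooth, and let $L$ be a very ample line bundle of degree $d=L^n$. Put $W=H^0(X,L)$ and $N=\dim W$. Let $\M$ be the space of Hermitian inner products on $W$, with the distance $\dist(H,H')=\norm{\log(H^{-1}H')}$, where $\norm{\cdot}$ is the Hilbert--Schmidt norm. Let $\Ch$ be the Chow variety of effective $n$-cycles of degree $d$ in $\CP^{N-1}$, and let $\omega=\sqrt{-1}\,\partial\bar\partial\log|z|^2$. For $Y\in\Ch$ put
$$M(Y)=\frac NV\int_Y\frac{zz^*}{|z|^2}\,\frac{\omega^n}{n!},\qquad V=\int_Y\frac{\omega^n}{n!}.$$
This matrix has trace $N$, and it is positive definite unless $Y$ lies in a hyperplane. If $Y$ is the image of $X$ under an $H$-orthonormal basis of $W$, then Donaldson's $T(H)=\mathrm{Hilb}(FS(H))$ is the inner product whose Gram matrix in that basis is $M(Y)$. One calls $H$, or $Y$, balanced if $M(Y)=I$. Given $H_0$ and an orthonormal basis with image $Y_0$, the inner products $H_m=T^m(H_0)$ thus come with embedded varieties
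\begin{equation}\label{eqiter}
Y_{m+1}=M(Y_m)^{-1/2}\,Y_m.
\end{equation}
We use the following notions.
\begin{itemize}
\item The \emph{entropy} of $Y$ is $E(Y)=\tr\big(M(Y)\log M(Y)\big)$. It is continuous and nonnegative, and it vanishes only if $Y$ is balanced.
\item A cycle $Y$ is a \emph{soliton} if $M(Y)$ is positive definite and $M(Y)^t$ preserves $Y$ for all $t\in\R$.
\item The \emph{flat distance} $\delta(Y,Y')$ is the supremum of $|\int_Y\alpha-\int_{Y'}\alpha|$ over smooth $2n$-forms $\alpha$ with $\norm{d\alpha}_\infty\leq1$. It induces the usual compact topology of $\Ch$ (see \cite{Law}).
\end{itemize}
Our main result is the following. The implied constants may depend on $H_0$.

\begin{thm}\label{mainthm}
For every $(X,L)$, the entropy has a minimizer $X_\infty$ on the closure of $GL(N,\C)\cdot X$ in $\Ch$. It is unique up to $U(N)$, and it is a soliton. Let $E_*=E(X_\infty)$, and let $q_1\geq\dots\geq q_N>0$ be the eigenvalues of $M(X_\infty)$. There are a basis of $W$ and real numbers $\beta_1,\dots,\beta_N$ such that the following hold for every $H_0\in\M$.
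\begin{enumerate}
\item $Y_m$ converges to some $Y_\infty\in U(N)\cdot X_\infty$, and $\delta(Y_m,Y_\infty)=O(m^{-1/2})$.
\item $E(Y_m)$ is nonincreasing and $E(Y_m)-E_*=O(m^{-2})$. The eigenvalues of $H_m^{-1}H_{m+1}$ are $q_i+O(m^{-1})$.
\item In the above basis,
$$\dist\big(H_m,\ \diag(q_1^m m^{\beta_1},\dots,q_N^m m^{\beta_N})\big)=o(\log m).$$
\end{enumerate}
Moreover, exactly one of the following cases occurs, and the case does not depend on $H_0$.
\begin{enumerate}
\item[(A)] $\beta=0$. There is $\rho\in(0,1)$, independent of $H_0$, such that $E(Y_m)-E_*$, $\delta(Y_m,Y_\infty)$ and $\dist(H_m,\gamma(m))$ are $O(\rho^m)$. Here $\gamma$ is a geodesic of $\M$ with speed $\norm{\log q}$, which depends on $H_0$.
\item[(B)] $\beta\neq0$, and $E(Y_m)-E_*\asymp m^{-2}$.
\end{enumerate}
\end{thm}

As in \cite{Se}, let $P(H)=H^{-1}T(H)-I$ be the balancing error, and let $\Zt$ be Donaldson's functional on $\M$, whose critical points are the balanced metrics (see \eqref{eqZ}).

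\begin{cor}\label{cortri}
Let $H_0\in\M$ be arbitrary.
\begin{enumerate}
\item If $X$ is Chow polystable, then $H_m$ converges exponentially to a balanced metric.
\item If $X$ is Chow semistable but not polystable, then $Y_m$ converges to a balanced cycle, and
$$\norm{P(H_m)}\asymp\frac1m,\qquad \Zt(H_m)-\inf\Zt\asymp\frac1m,\qquad \frac{\dist(H_0,H_m)}{\log m}\to\norm{\beta}>0.$$
\item If $X$ is Chow unstable, then $Y_m$ converges to a soliton which is not balanced, and $\dist(H_0,H_m)/m\to\norm{\log q}>0$.
\end{enumerate}
\end{cor}

For smooth $X$, part (1) of the corollary is Seyyedali's theorem. His result also gives the best value of $\rho$ and the dependence of the constant on $H_0$, which we do not reprove. To our knowledge, parts (2) and (3) are new, even without rates. The error in Theorem \ref{mainthm}(3) can be unbounded (Example \ref{exnodal}). We do not determine its lower order terms, and we do not prove that $m^2(E(Y_m)-E_*)$ has a limit in case (B).

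Several earlier works are close to ours. Solitons are a version, for cycles, of the $\sigma$-balanced metrics of Sano and Tipler (\cite{ST}) and of the quantized solitons of Berman and Witt Nystr\"om (\cite{BW}). We reach $X_\infty$ through two degenerations, as happens for the K\"ahler--Ricci flow (\cite{CSW}, \cite{DS}). Hisamoto (\cite{His}) studies an entropy and an optimal filtration for a quantization of that flow. Our first degeneration is found by the method of Kempf and Ness (\cite{Ke}, \cite{Ne}), with an exponential in place of the Euclidean norm used for the maximal Chow destabilizer in \cite{Y}.

The step \eqref{eqiter} is a mirror descent step for the entropy in the sense of Do\u{g}an, Sakabe and Walter (\cite{DSW}), who build on Hirai (\cite{Hi}). Under a step size condition, their general theorem bounds the objective gap by $O(1/m)$. Our functional $\Phi$ and inequality \eqref{eqdescent} are the counterparts of their shifted function and descent estimate. For Sinkhorn's matrix scaling, Wang (\cite{W}) proved a sharp $O(1/m)$ rate. For the continuous gradient flow of a smooth Kempf--Ness function, Chen and Sun (\cite{CS}) obtained polynomial rates, and Lam (\cite{La}) obtained a complete expansion in iterated logarithms.

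These last results use the {\L}ojasiewicz inequality and a normal form at the limit point. Neither is directly available here, because the Chow norm need not be smooth at a singular cycle. We replace them by a decay estimate along one parameter subgroups, uniform over the whole Chow variety (Lemma \ref{lemdecay}). It bounds $\Phi$ linearly by its gradient, an inequality known for Hermitian norms from \cite{BF}, and this yields the upper bounds. The lower bound in case (B) comes from a Harnack inequality (Lemma \ref{lemharnack}). The exponents $\beta_i$ are found by following the sublevel sets of a convex function, in the spirit of Moreau's sweeping process (\cite{Mo}).

Section 2 contains the estimates on the Chow norm. In Section 3 we construct $X_\infty$ and study the cycles of nearly minimal entropy. Theorem \ref{mainthm} and its corollary are proved in Section 4, and Section 5 gives examples.

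\section{The Chow norm and the entropy}

Fix a basis $\underline s$ of $W$, so that $X\subset\CP^{N-1}$, and put $G=GL(N,\C)$. For $g\in G$, let $H[g]$ be the inner product for which $g\underline s$ is orthonormal. The corresponding embedded variety is $gX$, and
$$\dist(H[g],H[hg])=\norm{\log h^*h},\qquad T(H[g])=H[k^{-1}g]\quad\text{if } kk^*=M(gX).$$
We put $\kappa(g)=\norm{g}_{op}\norm{g^{-1}}_{op}$. The letters $C,c$ denote positive constants that may change from line to line.

A cycle $Y\in\Ch$ has a Chow form $R(u_0,\dots,u_n)$, of degree $d$ in each row vector $u_i\in\C^N$, and $(gR)(u)=R(u_0g,\dots,u_ng)$ is a Chow form of $gY$. Let $\nu$ be the invariant probability measure on the product of the $n+1$ unit spheres, and put
$$F(R)=\lambda\int\log|R|^2\,d\nu,\qquad\lambda=\frac{N}{(n+1)d}.$$
This Mahler measure is $U(N)$-invariant and continuous on nonzero forms. With $\varphi_g=\log(|gz|^2/|z|^2)$, one has (\cite{Zh}, \cite{Pa}, \cite{PS})
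\begin{equation}\label{eqAY}
F(gR)-F(R)=\frac{N}{(n+1)!\,V}\sum_{j=0}^n\int_Y\varphi_g\,\omega^j\wedge(g^*\omega)^{n-j}.
\end{equation}
Hence $g\mapsto F(gR)$ is smooth. Up to an additive constant,
\begin{equation}\label{eqZ}
\Zt(H[g])=\frac VN\big(F(gR_X)-\log|\det g|^2\big),
\end{equation}
where $R_X$ is a Chow form of $X$.

For a complex matrix $x$, let $\xi_x^\perp$ be the component normal to $Y$ of the holomorphic vector field induced by $x$, and put
$$|x|_Y^2=\frac NV\int_Y|\xi_x^\perp|^2\,\frac{\omega^n}{n!}.$$
This vanishes exactly when the flow of $x$ preserves $Y$. Differentiating \eqref{eqAY} gives the standard variation formulas. For Hermitian $x$,
\begin{equation}\label{eqvar}
\frac{d}{dt}F(e^{tx/2}R)=\tr\big(xM(e^{tx/2}Y)\big),\qquad \frac{d^2}{dt^2}F(e^{tx/2}R)=|x|^2_{e^{tx/2}Y},
\end{equation}
and for a holomorphic curve $g(\zeta)$ in $G$,
\begin{equation}\label{eqlevi}
\partial_\zeta\partial_{\bar\zeta}F(g(\zeta)R)=|g'g^{-1}|^2_{g(\zeta)Y}.
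\end{equation}
Integration by parts shows that the integrals in \eqref{eqAY} are largest for $j=n$. Since $\varphi_g\leq e^{\varphi_g}-1$, we get the inequality underlying Sano's argument:
\begin{equation}\label{eqsano}
F(gR)-F(R)\leq\tr\big(gM(Y)g^*\big)-N.
\end{equation}

\begin{lem}\label{lemdist}
Let $\Lambda=8n+4$. For $g\in G$, $Y,Y'\in\Ch$ and any matrix $x$,
$$|gxg^{-1}|^2_{gY}\leq\kappa(g)^\Lambda|x|_Y^2,\qquad \delta(gY,gY')^2\leq\kappa(g)^\Lambda\delta(Y,Y')^2,$$
$$\norm{M(Y)-M(Y')}\leq C\delta(Y,Y'),\qquad \delta(Y,e^{x/2}Y)\leq C\int_0^1|x|_{e^{tx/2}Y}\,dt.$$
\end{lem}

\begin{proof}
The first two estimates hold because $g$ is $\kappa(g)^2$-bi-Lipschitz on $\CP^{N-1}$, and $|\xi_x^\perp|$ is the quotient norm of $\xi_x$ modulo $TY$. The third holds because the entries of $M$ are integrals of fixed smooth forms. Finally, the derivative of $\int_{e^{tx/2}Y}\alpha$ is the integral of $d\alpha$ contracted with the velocity field. Only the normal component contributes, and the Cauchy--Schwarz inequality gives the last estimate.
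\end{proof}

\begin{lem}\label{lemmono}
Let $Y\in G\cdot X$ have Chow form $R$, and put $M=M(Y)$ and $Y'=M^{-1/2}Y$. Then
$$E(Y')\leq F(R)-F(M^{-1/2}R)\leq E(Y).$$
If $\norm{\log M}\leq B$, then $\delta(Y,Y')^2\leq C_B\big(E(Y)-E(Y')\big)$.
\end{lem}

\begin{proof}
Put $v(t)=F(M^{-t/2}R)$. By \eqref{eqvar}, $v$ is convex and $v'(0)=-E(Y)$, so
$$v(0)-v(1)=E(Y)-\int_0^1(1-t)v''(t)\,dt\leq E(Y).$$
Let $M'=M(Y')$. Convexity along $t\mapsto M'^{t/2}M^{-1/2}R$, followed by \eqref{eqsano}, gives
$$v(1)+E(Y')\leq F(M'^{1/2}M^{-1/2}R)\leq v(0)+\tr M'-N=v(0).$$
This proves the first claim and shows that $\int_0^1(1-t)v''\leq E(Y)-E(Y')$. By Lemma \ref{lemdist}, the values of $v''$ on $[0,1]$ are comparable to each other, and $\delta(Y,Y')^2\leq C\int_0^1v''$.
\end{proof}

We next recall the weights of a cycle. Decompose $R=\sum R_\alpha$, where $e^{x/2}R_\alpha=e^{\langle\alpha,x\rangle/2\lambda}R_\alpha$ for diagonal $x$. The vectors $\alpha$ range over a fixed finite set $\mathcal A\subset\mathbb Q^N$. Let $\Delta(R)$ be the convex hull of those $\alpha$ with $R_\alpha\neq0$. For Hermitian $x$, put
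$$w_Y(x)=\lim_{t\to\infty}\frac{F(e^{tx/2}R)}{t},\qquad R^x=\lim_{t\to\infty}e^{-tw_Y(x)/2\lambda}e^{tx/2}R.$$
For diagonal $x$, the number $w_Y(x)$ is the maximum of $\langle\cdot,x\rangle$ on $\Delta(R)$, and $R^x$ is the sum of the $R_\alpha$ attaining it. The form $R^x$ is a Chow form of $Y^x=\lim e^{tx/2}Y$. Let $\Par(x)$ be the parabolic subgroup of those $p\in G$ for which $p^x=\lim_{t\to\infty}e^{tx/2}pe^{-tx/2}$ exists. For $p\in\Par(x)$ we have
$$w_{pY}(x)=w_Y(x),\qquad (pR)^x=p^xR^x.$$
By \eqref{eqvar}, the following two quantities are nonnegative:
\begin{align*}
\sigma_x(Y)&=w_Y(x)-\tr(xM(Y))=\int_0^\infty|x|^2_{e^{tx/2}Y}\,dt,\\
\theta_x(Y)&=F(R)-F(R^x)=\int_0^\infty\sigma_x(e^{tx/2}Y)\,dt.
\end{align*}

\begin{lem}\label{lemtheta}
If $h\in G$ commutes with $x$, then $\theta_x(hY)\leq\kappa(h)^\Lambda\theta_x(Y)$. If $y$ is Hermitian and commutes with $x$, then
$$\big|\tr\big(y(M(Y)-M(Y^x))\big)\big|\leq\Lambda\norm y\theta_x(Y).$$
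In particular, $\sigma_x(Y)\leq\Lambda\norm x\theta_x(Y)$.
\end{lem}

\begin{proof}
The first claim follows from Lemma \ref{lemdist} and the integral formulas. Apply it to $h=e^{ty/2}$, for which $\kappa(h)\leq e^{|t|\norm y}$, and differentiate at $t=0$ to get the second. For the last, take $y=x$ and use $w_Y(x)=\tr(xM(Y^x))$.
\end{proof}

The next lemma is a converse. It is essential that its constants do not depend on $Y$.

\begin{lem}\label{lemdecay}
Let $x$ be Hermitian with rational eigenvalues. There are $\sigma_0,C>0$ such that every $Y\in\Ch$ with $\sigma_x(Y)\leq\sigma_0$ satisfies
$$\theta_x(Y)\leq C\sigma_x(Y),\qquad \delta(Y,Y^x)^2\leq C\sigma_x(Y).$$
\end{lem}

\begin{proof}
After rescaling, $x$ has integer eigenvalues. Put $\sigma(t)=\sigma_x(e^{tx/2}Y)$. It suffices to find $\tau,\sigma_0>0$, independent of $Y$, such that
\begin{equation}\label{eqhalf}
\sigma(0)\leq\sigma_0\quad\Longrightarrow\quad\sigma(\tau)\leq\sigma(0)/2.
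\end{equation}
Indeed, iteration then gives $\sigma(j\tau)\leq2^{-j}\sigma(0)$. Hence $\theta_x(Y)\leq2\tau\sigma(0)$, and Lemma \ref{lemdist} gives
$$\delta(Y,Y^x)\leq C\int_0^\infty\sqrt{-\sigma'(t)}\,dt\leq C\sum_{j\geq0}\sqrt{\tau\sigma(j\tau)}\leq C\sqrt{\sigma(0)}.$$

\step{I}{Counting roots}
Write $e^{-tw_Y(x)/2\lambda}e^{tx/2}R=\sum_{j=0}^Je^{-tj/2}R_j$, where $R_0=R^x$ and $J$ is independent of $Y$. Put $R(\zeta,u)=\sum\zeta^jR_j(u)$. By unitary invariance, $F(R(\zeta,\cdot))$ depends only on $|\zeta|$. Jensen's formula therefore gives
$$F(R(e^{-t/2},\cdot))=F(R_0)+\lambda\int\sum_{\zeta:\,R(\zeta,u)=0}\max\big(0,-t-\log|\zeta|^2\big)\,d\nu(u).$$
The derivative of the left side is $-\sigma(t)$. Let $A_t\subset(\CP^{N-1})^{n+1}$ be the set of $u$ for which $R(\cdot,u)$ has a root with $|\zeta|<e^{-t/2}$. Then
\begin{equation}\label{eqroots}
\lambda\,\nu(A_t)\leq\sigma(t)\leq J\lambda\,\nu(A_t).
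\end{equation}

\step{II}{One cube}
In a standard affine chart, the $R_j$ are polynomials of degree at most $e=(n+1)d$. We use the Remez inequality of \cite{BG}: for a polynomial $f\not\equiv0$ of degree at most $e$ and a cube $I$, the set $\{|f|\leq\eta\sup_I|f|\}$ has density at most $C\eta^{1/e}$ in $I$, where $C$ depends only on $e$ and the dimension.

Suppose that $A_0$ has density at most $1/2$ in $I$. Outside $A_0$ all roots satisfy $|\zeta|\geq1$, so $|R_j|\leq2^J|R_0|$ there. The Remez inequality gives $\sup_I|R_j|\leq C\sup_I|R_0|$. On $A_\tau\cap I$ we then have
$$|R_0|\leq e^{-\tau/2}\sum_{j\geq1}|R_j|\leq Ce^{-\tau/2}\sup_I|R_0|.$$
A second application shows that $A_\tau$ has density at most $Ce^{-c\tau}$ in $I$. The constants are independent of $I$ and $Y$.

\step{III}{Covering}
Cover $(\CP^{N-1})^{n+1}$ by finitely many cubes $I_0$ in such charts. On each of them $\nu$ is comparable to Lebesgue measure. If $\sigma_0$ is small, \eqref{eqroots} shows that $A_0$ has density at most $1/2$ in every $I_0$. Consider the maximal dyadic subcubes of $I_0$ in which $A_0$ has density greater than $1/2$. They cover $A_0\cap I_0$ up to a null set, and their total volume is at most $2|A_0\cap I_0|$. Step II applies to the dyadic parent of each. Since $A_\tau\subset A_0$, summing over the parents gives $|A_\tau\cap I_0|\leq Ce^{-c\tau}|A_0\cap I_0|$. By \eqref{eqroots}, $\sigma(\tau)\leq Ce^{-c\tau}\sigma(0)$, which proves \eqref{eqhalf} for large $\tau$.
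\end{proof}

\section{The limiting soliton}

From now on $R$ denotes a Chow form of $X$. For a positive diagonal matrix $Q$, let $G_1$ be its centralizer in $G$, let $K_1=G_1\cap U(N)$, and let $\mm$ be the space of Hermitian matrices commuting with $Q$. We call $Y$ \emph{$Q$-semistable} if $w_Y(y)\geq\tr(Qy)$ for all $y\in\mm$. Applying this to $\pm y$, we see that for such $Y$
\begin{equation}\label{eqfix}
w_Y(y)=\tr(Qy)\quad\text{whenever $y\in\mm$ and $e^{ty}$ preserves $Y$ for all $t$.}
\end{equation}

\begin{prop}\label{propfirst}
After a unitary change of $\underline s$, there is a matrix $Q=\diag(q_1,\dots,q_N)$ with $q_1\geq\dots\geq q_N>0$ and $\tr Q=N$ such that, for $a=-\log Q$, the cycle $X_1=X^a$ is $Q$-semistable and $w_X(a)=\tr(Qa)$.
\end{prop}

\begin{proof}
Consider $\mathcal H(x)=w_X(x)+\tr e^{-x}$ on Hermitian matrices. For $k\in U(N)$ and diagonal $x$,
$$\mathcal H(k^{-1}xk)=\max_{\Delta(kR)}\langle\cdot,x\rangle+\sum_ie^{-x_i}\geq\sum_i\big(M(kX)_{ii}\,x_i+e^{-x_i}\big).$$
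Since $M(kX)_{ii}>0$, this function of $x$ attains its minimum. Only finitely many polytopes $\Delta(kR)$ occur, so $\mathcal H$ has a minimizer $a$. We may assume that $a$ is diagonal with nondecreasing entries. Put $Q=e^{-a}$.

For $y\in\mm$ and small $t>0$, simultaneous diagonalization gives $w_X(a+ty)=w_X(a)+tw_{X_1}(y)$. Hence
$$0\leq\mathcal H(a+ty)-\mathcal H(a)=t\big(w_{X_1}(y)-\tr(Qy)\big)+O(t^2),$$
so $X_1$ is $Q$-semistable. Now apply \eqref{eqfix} to $y=I$ and $y=a$.
\end{proof}

The group $\Par=\Par(a)$ consists of the block upper triangular matrices, and $p^a\in G_1$ is the block diagonal part of $p$. Define a homomorphism $\chi:\Par\to\R$ by
$$\chi(p)=\sum_jq^{(j)}\log|\det p_j|^2,$$
where the $p_j$ are the diagonal blocks and the $q^{(j)}$ are the corresponding eigenvalues of $Q$. With $R_1=R^a$, put
$$\Phi(p)=F(pR)-\chi(p)\quad(p\in\Par),\qquad \Phi_1(l)=F(lR_1)-\chi(l)\quad(l\in G_1).$$
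Let $\X=K_1\backslash G_1$, with base point $o=[I]$. We identify $y\in\mm$ with the initial velocity of $t\mapsto[e^{ty/2}l]$, and use the metric $\langle y,y'\rangle=\tr(Qyy')$. Then $\X$ is a product of rescaled spaces $U(N_j)\backslash GL(N_j,\C)$, so it is a Hadamard manifold of bounded curvature. The cycles $lX_1$ are preserved by $e^{\zeta a}$, $\zeta\in\C$, and therefore $M(lX_1)\in\mm$. By \eqref{eqvar}, $\Phi_1$ is a convex function on $\X$, with
\begin{equation}\label{eqgrad}
\nabla\Phi_1(l)=Q^{-1}\big(M(lX_1)-Q\big),\qquad\Phi_1(Q^tl)=\Phi_1(l).
\end{equation}

\begin{prop}\label{propsecond}
The closure of $G_1X_1$ contains a soliton $X_\infty$ with $M(X_\infty)=Q$. There is $b\in\mm$ with integer eigenvalues such that $w_{X_1}(b)=\tr(Qb)$ and $X_2=X_1^b$ lies in $G_1X_\infty$.
\end{prop}

\begin{proof}
For $\eta>0$, the convex function $\Phi_1+\eta\,d(o,\cdot)$ tends to $+\infty$ along every ray from $o$, because $X_1$ is $Q$-semistable. It therefore has a minimum, at which $|\nabla\Phi_1|\leq\eta$. Letting $\eta\to0$ and using the compactness of $\Ch$, we obtain $X_\infty$ with $M(X_\infty)=Q$. It is preserved by $Q^t$, so it is a soliton. It is $Q$-semistable because $\sigma_y(X_\infty)\geq0$.

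Since $G_1=(\Par(y)\cap G_1)K_1$ for $y\in\mm$, a cycle with Chow form $R'$ is $Q$-semistable if and only if $q\in\Delta(lR')$ for all $l\in G_1$. Choose a rational point $q'$ close to $q$ in the smallest rational affine subspace containing $q$. Then $q'$ is constant on the blocks, and $q$ and $q'$ lie in the convex hulls of exactly the same subsets of $\mathcal A$. By the Hilbert--Mumford criterion, $Q$-semistability is thus ordinary semistability for $G_1$, with the Chow linearization twisted by the rational character $q'$.

Consequently the closures of $G_1X_1$ and $G_1X_\infty$ in the semistable locus contain one and the same closed orbit $O$. By \cite[Theorem 1.4]{Ke}, a semistable point degenerates to the closed orbit in its orbit closure under some one parameter subgroup. Conjugating this subgroup within its parabolic, we may take its generator to be Hermitian. We obtain $b,b'\in\mm$ with integer eigenvalues such that $X_1^b$ and $X_\infty^{b'}$ lie in $O$. Applying \eqref{eqfix} to these two limits gives $w_{X_1}(b)=\tr(Qb)$ and $w_{X_\infty}(b')=\tr(Qb')$. The second equality says that $\sigma_{b'}(X_\infty)=0$. Hence $e^{tb'}$ preserves $X_\infty$, and $O=G_1X_\infty$.
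\end{proof}

Put $\Phi_2(l)=F(lR_1^b)-\chi(l)$. This is convex on $\X$ and has a critical point, hence a minimum. We rescale $R$ so that $\min\Phi_2=0$. By definition,
\begin{equation}\label{eqsplit}
\Phi(p)=\theta_a(pX)+\Phi_1(p^a),\qquad\Phi_1(l)=\theta_b(lX_1)+\Phi_2(l^b)
\end{equation}
for $p\in\Par$ and $l\in G_1\cap\Par(b)$. Every point of $\X$ is represented by such an $l$, so $\Phi\geq0$ and $\Phi_1\geq0$. Since $\Phi_1(le^{tb/2})\to\Phi_2(l)$ and $\Phi(lQ^{-t})\to\Phi_1(l)$ for all $l\in G_1$, both functions have infimum $0$. Write
$$\eps_i(l)=\norm{M(lX_i)-Q},\qquad i=1,2.$$

\begin{lem}\label{lemgap}
If $\eps_2(l)$ is sufficiently small, then
$$\Phi_2(l)\leq C\eps_2(l)^2,\qquad\delta(lX_2,K_1X_\infty)\leq C\eps_2(l).$$
If $\eps_1(l)$ is sufficiently small, then
$$\Phi_1(l)\leq C\eps_1(l),\qquad\delta(lX_1,K_1X_\infty)\leq C\eps_1(l)^{1/2}.$$
\end{lem}

\begin{proof}
The first part is the argument of \cite[Sections 2 and 4.1]{Se}, applied to a cycle. After a right translation we may assume that $X_2=X_\infty$, so that $\Phi_2(I)=0$. Let $\mathfrak h=\{y\in\mm:|y|_{X_\infty}=0\}$. By \eqref{eqvar}, the zero set of $\Phi_2$ is the closed convex set $\{[e^{y/2}]:y\in\mathfrak h\}$. Right multiplication of $l$ by such an $e^{y/2}$ is an isometry which changes neither $\Phi_2(l)$ nor $lX_\infty$. We may thus assume that the nearest zero to $[l]$ is $o$. Then $l=ke^{ry/2}$ with $k\in K_1$, $r\geq0$, $y\perp\mathfrak h$ and $\norm y=1$.

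The convex function $v(t)=\Phi_2(e^{ty/2})$ has $v(0)=v'(0)=0$. By Lemma \ref{lemdist}, $v''\geq c$ on $[0,1]$, uniformly in $y$. Hence $c\min(r,1)\leq v'(r)\leq\eps_2(l)$. So $r\leq C\eps_2(l)$ and $\Phi_2(l)\leq rv'(r)\leq C\eps_2(l)^2$, which proves the first part.

For the second part, we may take $l\in\Par(b)$. Then $Y=lX_1$ satisfies $\sigma_b(Y)=\tr\big(b(Q-M(Y))\big)\leq C\eps_1(l)$. Lemma \ref{lemdecay} gives $\theta_b(Y)\leq C\eps_1(l)$ and $\delta(Y,l^bX_2)\leq C\eps_1(l)^{1/2}$. Therefore $\eps_2(l^b)\leq C\eps_1(l)^{1/2}$, and we conclude by the first part and \eqref{eqsplit}.
\end{proof}

\begin{lem}\label{lemharnack}
There are $\eps_0,C>0$ such that, for $h,l\in G_1$ with $\eps_1(hl)\leq\eps_0$,
$$\Phi_1(hl)\leq C\kappa(h)^\Lambda\Phi_1(l)+C\eps_1(hl)^2.$$
\end{lem}

\begin{proof}
Replacing $(h,l)$ by $(hk^{-1},kl)$ with $k\in K_1$, we may assume that $l\in\Par(b)$. Put $Y=lX_1$ and $S=\kappa(h)^\Lambda\Phi_1(l)$. By Lemma \ref{lemgap}, $\Phi_1(hl)$ is bounded, so we may assume that $S$ is small. By \eqref{eqsplit}, $\theta_b(Y)\leq\Phi_1(l)$. Lemmas \ref{lemtheta}, \ref{lemdecay} and \ref{lemdist} then give $\delta(hY,hY^b)^2\leq CS$. Thus $\eps_2(hl^b)\leq\eps_1(hl)+C\sqrt S$, and Lemma \ref{lemgap} gives
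\begin{equation}\label{eqcentre}
\Phi_2(hl^b)\leq C\big(\eps_1(hl)^2+S\big).
\end{equation}

For $\zeta\in\C^*$ put $f_h(\zeta)=\Phi_1(h\zeta^{-b}l)\geq0$. Since $w_Y(b)=\tr(Qb)$, this function extends continuously to $\C$, with $f_h(0)=\Phi_2(hl^b)$. The term $\chi(\zeta^{-b})$ is harmonic on $\C^*$. So \eqref{eqlevi} and Lemma \ref{lemdist} give
$$0\leq\partial_\zeta\partial_{\bar\zeta}f_h=|\zeta|^{-2}\,|hbh^{-1}|^2_{h\zeta^{-b}Y}\leq\kappa(h)^\Lambda\,\partial_\zeta\partial_{\bar\zeta}f_I$$
there. Hence $f_h$ and $\kappa(h)^\Lambda f_I-f_h$ are subharmonic on $\C$. The function $f_I$ is radial, and $f_I(2)-f_I(0)=\theta_b(2^{-b}Y)\leq C\Phi_1(l)$ by Lemma \ref{lemtheta}. It follows that the mean of $f_h$ on $|\zeta|=2$ is at most $f_h(0)+CS$. Since $f_h$ is nonnegative and subharmonic, $f_h(1)$ is at most three times this mean. Now use \eqref{eqcentre}.
\end{proof}

It is convenient to restate the lemma in terms of
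$$\Psi(l)=\inf_{h\in G_1}\kappa(h)^\Lambda\,\Phi_1(h^{-1}l).$$
This function satisfies
\begin{equation}\label{eqPsi}
0\leq\Psi\leq\Phi_1,\qquad\Psi(hl)\leq\kappa(h)^\Lambda\Psi(l),\qquad\Psi(Q^tl)=\Psi(l),
\end{equation}
and $\Phi_1\leq C(\Psi+\eps_1^2)$ wherever $\eps_1\leq\eps_0$. In particular, $\Psi$ is either identically zero or everywhere positive.

Let $E_*=\tr(Q\log Q)$, and let $\pi$ denote the block diagonal part of a matrix.

\begin{prop}\label{propentropy}
Let $p\in\Par$, and put $Y=pX$, $l=p^a$ and $D=E(Y)-E_*$. Then $\norm{M(Y)-Q}^2\leq2ND$. If $D$ is sufficiently small, then
\begin{enumerate}
\item $\norm{\pi M(Y)-M(lX_1)}\leq CD$;
\item $\Phi(p)\leq C\sqrt D$ and $\Psi(l)\leq\Phi_1(l)\leq\Phi(p)\leq C(\Psi(l)+D)$;
\item $\delta(Y,K_1X_\infty)\leq CD^{1/4}$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $M=M(Y)$. Since $w_Y(a)=\tr(Qa)$, we have
$$D=\tr\big(M(\log M-\log Q)\big)+\sigma_a(Y).$$
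By the quantum Pinsker inequality, the first term is at least $\norm{M-Q}^2/2N$. This proves the first claim and shows that $\sigma_a(Y)\leq D$.

Fix a rational point $a'$ close to $a$ in the smallest rational linear subspace of $\R^N$ containing $a$. Each linear form $x_i-x_j$, and each form $\langle\alpha-\alpha',x\rangle$ with $\alpha,\alpha'\in\mathcal A$, has the same sign at $a$, $a'$ and $2a-a'$. So for $x=a'$ and $x=2a-a'$ we have $\Par(x)=\Par$, $p^x=l$ and $R^x=R_1$. By \eqref{eqfix}, $w_Y(x)=\tr(Qx)$ for both. Therefore
$$\sigma_{a'}(Y)\leq\sigma_{a'}(Y)+\sigma_{2a-a'}(Y)=2\sigma_a(Y)\leq2D.$$
Lemma \ref{lemdecay}, applied to $a'$, gives $\theta_a(Y)\leq CD$ and $\delta(Y,lX_1)\leq C\sqrt D$. Now (1) follows from Lemma \ref{lemtheta}, and $\eps_1(l)\leq C\sqrt D$. Parts (2) and (3) follow from \eqref{eqsplit} and Lemmas \ref{lemgap} and \ref{lemharnack}.
\end{proof}

Since $G=U(N)\Par$, the proposition shows that $E\geq E_*$ on $G\cdot X$. By continuity, $X_\infty$ minimizes $E$ on the orbit closure, and by (3) every minimizer lies in $U(N)X_\infty$. This proves the first assertion of Theorem \ref{mainthm}.

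\section{Proof of Theorem \ref{mainthm}}

Constants may now depend on $H_0$, and estimates are understood for large $m$. Write $H_0=H[p_0]$ with $p_0\in\Par$. Define $p_{m+1}=k_m^{-1}p_m$, where $k_m$ is the upper triangular matrix with positive diagonal such that $k_mk_m^*=M(p_mX)$. Then $H_m=H[p_m]$ and $Y_m\in U(N)p_mX$. Put
$$D_m=E(Y_m)-E_*,\qquad e_m=\Phi(p_m).$$

\subsection{Convergence of the embeddings}\label{secconv}

\mbox{}

\step{I}{Decay of the entropy}
By Lemma \ref{lemmono}, $D_m$ is nonincreasing and $F(p_mR)-F(p_{m+1}R)\geq E(Y_{m+1})$. The diagonal entries $c_i$ of $k_m$ satisfy $\sum c_i^2\leq\tr(k_mk_m^*)=N$. Hence
$$\chi(k_m)=\sum q_i\log c_i^2\leq\sum q_i\log q_i+\sum(c_i^2-q_i)\leq E_*.$$
Together these give
\begin{equation}\label{eqdescent}
e_m-e_{m+1}\geq D_{m+1}.
\end{equation}
As $e_m\geq0$, it follows that $D_m\to0$. By Proposition \ref{propentropy}(2), $e_m-e_{m+1}\geq c\,e_{m+1}^2$. Unless $e_m$ is eventually zero, the increments of $1/e_m$ are therefore bounded below by a positive constant, as one sees by considering whether $e_{m+1}\leq e_m/2$. Summing \eqref{eqdescent} and using the monotonicity of $D_m$, we obtain
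\begin{equation}\label{equpper}
e_m\leq\frac Cm,\qquad D_m\leq\frac{2}{m}\,e_{\lfloor m/2\rfloor}\leq\frac C{m^2}.
\end{equation}
Since $\norm{M(p_mX)-Q}^2\leq2ND_m$, part (2) of the theorem follows.

\step{II}{Finite length}
The matrices $\log M(Y_m)$ are now bounded, so Lemma \ref{lemmono} gives $\delta(Y_m,Y_{m+1})\leq C\sqrt{D_m-D_{m+1}}$. By the Cauchy--Schwarz inequality,
$$\sum_{j=m}^{2m-1}\delta(Y_j,Y_{j+1})\leq C\sqrt{mD_m}\leq Cm^{-1/2}.$$
Summing over dyadic blocks shows that $Y_m$ converges at the rate $O(m^{-1/2})$. The limit has entropy $E_*$, so it lies in $U(N)X_\infty$. This proves part (1).

\step{III}{Reduction to $G_1$}
The Cholesky factor depends smoothly on the matrix, so $k_m=Q^{1/2}+O(\sqrt{D_m})$. Put $l_m=p_m^a$ and $n_m=p_ml_m^{-1}$. Then $n_m-I$ is strictly block upper triangular, and
$$n_{m+1}-I=k_m^{-1}(n_m-I)k_m^a+O(\sqrt{D_m}).$$
The map $x\mapsto Q^{-1/2}xQ^{1/2}$ is a strict contraction on such matrices. Hence $n_m\to I$, and
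\begin{equation}\label{eqlift}
\dist(H_m,H[l_m])\to0.
\end{equation}
The convergence is exponential if that of $D_m$ is.

Put $\bar l_m=Q^{m/2}l_m$. Since $Q$ is central in $G_1$, we have $\bar l_mX_1=l_mX_1$ and
\begin{equation}\label{eqh}
\bar l_{m+1}=h_m\bar l_m,\qquad h_m=Q^{1/2}(k_m^a)^{-1}=I+O(\sqrt{D_m}).
\end{equation}
Moreover, by Proposition \ref{propentropy}(1),
$$k_m^a(k_m^a)^*=\pi M(p_mX)+O(D_m)=M(\bar l_mX_1)+O(D_m).$$
As $h_m^*h_m=Q\big(k_m^a(k_m^a)^*\big)^{-1}$, \eqref{eqgrad} shows that the points $z_m=[\bar l_m]$ of $\X$ satisfy
\begin{equation}\label{eqeuler}
z_{m+1}=\exp_{z_m}\big(-\nabla\Phi_1(z_m)+O(m^{-2})\big),\qquad|\nabla\Phi_1(z_m)|=O(m^{-1}).
\end{equation}

\subsection{The two cases}\label{seccases}

Suppose first that $\Psi\equiv0$. Proposition \ref{propentropy}(2) and \eqref{eqdescent} give $e_m-e_{m+1}\geq c\,e_{m+1}$, with $c$ independent of $H_0$. So $e_m$ and $D_m$ decay exponentially, and so does $\delta(Y_m,Y_\infty)$ by Step II. By \eqref{eqh}, $\bar l_m$ converges exponentially to some $\bar l_\infty\in G_1$. By \eqref{eqlift}, $H_m$ is exponentially close to $\gamma(m)$, where $\gamma(t)=H[Q^{-t/2}\bar l_\infty]$. All of these rates are independent of $H_0$. The geodesic $\gamma$ stays at constant distance from $H[Q^{-t/2}]=\diag(q_i^t)$. This proves (A), and part (3) with $\beta=0$.

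For the rest of the proof, suppose that $\Psi>0$. Put $\psi_m=\Psi(\bar l_m)=\Psi(l_m)$. By \eqref{eqPsi} and \eqref{eqh},
\begin{equation}\label{eqslow}
|\log(\psi_{m+1}/\psi_m)|\leq C\sqrt{D_m}\leq C/m.
\end{equation}
Proposition \ref{propentropy}(2) and \eqref{eqdescent} give $(1+c)e_{m+1}\leq e_m+\psi_{m+1}$. Since $\psi_{m+1}/\psi_m\to1$, the ratio $e_m/\psi_m$ is bounded. By \eqref{eqslow}, $\psi_{\lfloor m/2\rfloor}\leq C\psi_m$, so \eqref{equpper} gives $D_m\leq C\psi_m/m$. Substituting this in \eqref{eqslow}, we find
$$\psi_{m+1}^{-1/2}\leq\psi_m^{-1/2}\exp\big(C\sqrt{\psi_m/m}\big)\leq\psi_m^{-1/2}+Cm^{-1/2}.$$
Summation gives $\psi_m\geq c/m$. With \eqref{equpper} and Proposition \ref{propentropy}(2), we conclude that
\begin{equation}\label{eqexact}
\Phi_1(z_m)\asymp e_m\asymp\frac1m,\qquad D_m\asymp\frac1{m^2}.
\end{equation}
It remains to prove part (3), with $\beta\neq0$.

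\subsection{The logarithmic term}

\mbox{}

\step{I}{A ray independent of $H_0$}
The sets $S_t=\{\Phi_1\leq e^{-t}\}\subset\X$ are nonempty, closed, convex and decreasing in $t$. Let $y(t)$ be the point of $S_t$ nearest to $o$, and put $r(t)=d(o,y(t))$. For $w$ on the segment $[o,y(t)]$ and $z\in S_t$, the projection inequality in a Hadamard manifold (see \cite[Chapter II.2]{BH}) reads
\begin{equation}\label{eqproj}
d(w,z)^2\geq d(w,y(t))^2+d(y(t),z)^2.
\end{equation}
By \eqref{eqeuler}, $d(o,z_m)\leq C\log m$. So \eqref{eqexact} gives $r(t)\leq Ct$ for large $t$. By \eqref{eqPsi}, $0<\Psi(I)\leq\kappa(l)^\Lambda\Phi_1(l)$, which gives $r(t)\geq ct$ for large $t$.

We use two known results.
\begin{itemize}
\item A convergent parameter integral of sums of products of globally subanalytic functions and their logarithms is a function of the same kind (\cite{CM}). It is therefore definable in the o-minimal structure $\R_{\mathrm{an},\exp}$ (\cite{DMM}).
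\item Let $A_j$ be positive definite matrices with $\dist(A_j,A_{j+1})=o(j)$, and suppose that the ordered eigenvalues of $j^{-1}\log A_j$ converge. Then $\dist(A_j,e^{jB})=o(j)$ for some Hermitian $B$ (\cite{Ka}).
\end{itemize}
By the first, $\Phi_1$ is definable. Hence so is the curve $y(t)$, where we represent $[l]$ by the matrix $l^*l$. A bounded definable function of $t$ has a limit at infinity. So the ordered eigenvalues of each block of $t^{-1}\log y(t)$ converge, and $r(t)/t\to r_*>0$. By \eqref{eqproj}, for $t\leq t'\leq t+1$,
$$d(y(t),y(t'))^2\leq r(t')^2-r(t)^2=o(t^2).$$
The second result, applied to each block, gives $\beta\in\mm$ such that the ray $\Gamma(t)=[e^{-t\beta/2}]$ satisfies
\begin{equation}\label{eqray}
d(y(t),\Gamma(t))=o(t).
\end{equation}
Its speed is $r_*$, so $\beta\neq0$. The construction does not involve $H_0$. After changing $\underline s$ by an element of $K_1$, we may assume that $\beta$ is diagonal.

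\step{II}{The iterates follow the ray}
Put $t_m=\log m$. By \eqref{eqexact}, there is a constant $A$ with $e^{-t_m-A}\leq\Phi_1(z_m)\leq e^{-t_m+A}$. Fix $\eta\in(0,1/2)$ and put $w_m=\Gamma((1-\eta)t_m)$. All the points considered below lie within $Ct_m$ of $o$. The constants $C$ do not depend on $\eta$, although the meaning of ``large $m$'' does.

Since $z_m\in S_{t_m-A}$, we can apply \eqref{eqproj} to $z_m$ and the point at fraction $1-\eta$ of the segment $[o,y(t_m-A)]$. By \eqref{eqray} and the convexity of the distance, that point is within $o(t_m)$ of $w_m$. Hence
$$d(z_m,w_m)^2\geq d(z_m,\Gamma(t_m))^2+\eta^2r_*^2t_m^2-o(t_m^2).$$
So for large $m$, the convex function $d(z_m,\Gamma(\cdot))$ is no larger at $t_m$ than at $(1-\eta)t_m$. As $(1-\eta)t_{m+1}$ lies between these two values,
\begin{equation}\label{eqmovew}
d(z_m,w_{m+1})\leq d(z_m,w_m).
\end{equation}

Next, $\Phi_1(y(t_m+A))\leq\Phi_1(z_m)$. By convexity,
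$$\big\langle\nabla\Phi_1(z_m),\exp_{z_m}^{-1}y(t_m+A)\big\rangle\leq0.$$
The map $\exp_{z_m}^{-1}$ is $1$-Lipschitz, and $d(y(t_m+A),w_{m+1})\leq2\eta r_*t_m$ for large $m$. Therefore
$$\big\langle\nabla\Phi_1(z_m),\exp_{z_m}^{-1}w_{m+1}\big\rangle\leq C\eta\,t_m/m.$$
Since $\X$ has bounded curvature, Hessian comparison gives, for $|v|\leq1$,
$$d(\exp_zv,w)^2\leq d(z,w)^2-2\langle v,\exp_z^{-1}w\rangle+C\big(1+d(z,w)\big)|v|^2.$$
Combining this with \eqref{eqeuler} and \eqref{eqmovew}, we obtain
$$d(z_{m+1},w_{m+1})^2\leq d(z_m,w_m)^2+C\eta\,\frac{t_m}{m}+C\,\frac{t_m}{m^2}$$
for large $m$. Summation gives $\limsup d(z_m,w_m)^2/t_m^2\leq C\eta$. Letting $\eta\to0$ yields $d(z_m,\Gamma(\log m))=o(\log m)$.

Finally, $Q$ is central in $G_1$, so this says that
$$\dist\big(H[l_m],H[Q^{-m/2}m^{-\beta/2}]\big)=o(\log m).$$
The second inner product is $\diag(q_i^mm^{\beta_i})$. Together with \eqref{eqlift}, this completes the proof of Theorem \ref{mainthm}.\qed

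\begin{proof}[Proof of Corollary \ref{cortri}]
By the Hilbert--Mumford criterion, $X$ is Chow semistable if and only if $w_X(x)\geq\tr x$ for all Hermitian $x$. In that case $0$ is the only minimizer of $\mathcal H$, so $Q=I$. The converse is Proposition \ref{propfirst}. Thus part (3) follows from Theorem \ref{mainthm}.

Let $Q=I$. In case (A) the geodesic $\gamma$ is constant, so $H_m$ converges exponentially to a fixed point of $T$. Conversely, a fixed point of $T$ excludes case (B). So (A) occurs exactly when $X$ is Chow polystable. Finally, $E(Y_m)\asymp\norm{P(H_m)}^2$ because $\tr P(H_m)=0$, and $\Phi=\frac NV(\Zt-\inf\Zt)$ by \eqref{eqZ}. Part (2) follows from \eqref{eqexact} and Theorem \ref{mainthm}(3).
\end{proof}

\section{Examples}

\begin{ex}[An unstable surface in case (A)]
Let $X\subset\CP^4$ be the cubic scroll, the toric surface with polygon $\{0\leq x_2\leq1,\ 0\leq x_1\leq1+x_2\}$. The group $SU(2)\times S^1$ acts on $W=\C^2\oplus\mathrm{Sym}^2\C^2$, the circle with weights $0$ and $1$ on the two summands. For an invariant inner product, Schur's lemma gives $M(X)=q'I_2\oplus q''I_3$. The powers of this matrix preserve $X$, so $X$ is a soliton. The sequence $Y_m$ is then constant, so $X_\infty=X$ and we are in case (A).

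The mean of $x_2$ over the polygon is $5/9$. By the Duistermaat--Heckman theorem, $3q''=5\cdot\frac59$. Hence, for every $H_0$, the eigenvalues of $H_m^{-1}H_{m+1}$ converge exponentially to
$$\Big(\frac{10}9,\frac{10}9,\frac{25}{27},\frac{25}{27},\frac{25}{27}\Big).$$
\end{ex}

\begin{ex}[A smooth surface in case (B)]
Let $C$ be an elliptic curve, $A$ a line bundle of degree at least $3$, and $\mathcal E$ the nonsplit extension of $\mathcal O_C$ by itself. Take $X=\mathbb P(\mathcal E)$ and $L=\mathcal O(1)\otimes A$. Scaling the extension class to zero degenerates $X$, inside $\CP^{N-1}$, to the Segre embedding of $C\times\CP^1$. The theta group of $A$ and $SU(2)$ together act irreducibly on $H^0(A)\otimes\C^2$. So the Segre embedding is balanced in a suitable basis, by Schur's lemma. Hence $E_*=0$ and $X_\infty\cong C\times\CP^1$, which is not isomorphic to $X$. By uniqueness of the minimizer, $X$ has no balanced metric. For every $H_0$, the surfaces $Y_m$ converge to a balanced copy of $C\times\CP^1$, and $\norm{P(H_m)}\asymp1/m$.
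\end{ex}

\begin{ex}[An unbounded error term]\label{exnodal}
Let $Y(\tau)=\{xyz+\tau(x^3+y^3)=0\}\subset\CP^2$, and let $X$ be the nodal cubic $Y(1)$. The triangle $Y(0)$ is balanced, so $X_\infty=Y(0)$ and $X$ is strictly semistable. Let $H_0$ make $x,y,z$ orthonormal. The curves $Y(\tau)$ are invariant under $x\leftrightarrow y$ and under $\diag(e^{2\pi i/3},e^{-2\pi i/3},1)$. It follows that $H_m=\diag(h_m,h_m,h_m')$ and $Y_m=Y(\tau_m)$, where $\tau_m^2=h_m/h_m'\to0$.

For $b=\diag(0,0,-1)$ we have $Y(\tau)^b=Y(0)$ and $\norm{P(H_m)}\asymp\sigma_b(Y_m)$. The Chow form of a plane curve is its equation evaluated at the cross product $u_0\times u_1$. So \eqref{eqroots} gives
$$\sigma_b(Y(\tau))\asymp\mathrm{vol}\big\{|xyz|<\tau|x^3+y^3|\big\}\asymp\tau^2\log(1/\tau),$$
the logarithm coming from the vertices $[1:0:0]$ and $[0:1:0]$. Corollary \ref{cortri}(2) now yields $\tau_m^{-2}\asymp m\log m$. Also $\det H_m$ has a positive limit, since $\log\det M(Y_m)=O(m^{-2})$. Therefore
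$$h_m\asymp(m\log m)^{-1/3},\qquad h_m'\asymp(m\log m)^{2/3}.$$
Thus $\beta=(-\frac13,-\frac13,\frac23)$, and $\dist(H_0,H_m)=\norm\beta(\log m+\log\log m)+O(1)$. In particular, the error $o(\log m)$ in Theorem \ref{mainthm}(3) cannot be replaced by $o(\log\log m)$.
\end{ex}

\end{document}
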